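\documentclass[aps,showpacs,12pt,tightenlines]{revtex4}
\usepackage{times}
\usepackage{amsmath}
\usepackage{bm}
\newcommand{\BR}{{\cal B}}
\newcommand{\EE}{e^+e^-}
\newcommand{\y}{\psi(4230)}
\newcommand{\psipp}{\psi(3770)}
\newcommand{\ppb}{p\bar{p}}
\newcommand{\ppbpiz}{p\bar{p}\pi^0}
\newcommand{\degree}{^{\circ}}
\newcommand{\panda}{\overline{\text{P}}\text{ANDA}}
\newcommand{\spsi}{\sigma_\psi}
\newcommand{\sch}{\sigma_{\rm ch}}

\begin{document}

\title{\boldmath Single-valued upper limits on $\psipp$ and $\y\to\ppbpiz$
for arbitrary coherence with the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fits to the $\EE\to\ppbpiz$ cross section leave two solutions for each of
$\psipp$ and $\y$, the larger ones being $\Gamma_{\EE}\times\BR=0.875$ and
$0.820$~eV. These fits assume that resonance and continuum are fully coherent.
We show that without this assumption every value between the two solutions
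fits equally well. We then derive an upper limit whose coverage, averaged over
a uniform relative phase, is guaranteed for any degree of coherence. At 90\%
confidence level in this sense, the BESIII data give
$\Gamma_{\EE}\times\BR<0.078$~eV for $\psipp$ and $<0.038$~eV for $\y$, which
is 11 and 22 times below the large solutions. This implies
$\BR(\psipp\to\ppbpiz)<3.0\times10^{-4}$ and, in the constant amplitude model,
$\sigma(\ppb\to\pi^0\psipp)<11$~nb at $\panda$. We also prove an isospin
criterion that needs no phase average. If
$\sigma(p\bar n\pi^-+{\rm c.c.})<4\sigma(\ppbpiz)$ and the isovector continuum
is smooth, only the smallest of the $2^n$ solutions of a coherent
$n$-resonance fit is physical.
\end{abstract}

\pacs{13.25.Gv, 13.66.Bc, 14.20.Dh}

\maketitle

How often the $\psipp$ decays without producing a $D\bar D$ pair is a
long-standing question, to which the inclusive measurements of BES and CLEO
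gave different answers~\cite{nonDD}. Exclusive modes offer another approach,
and they test the mixing of the $2S$ and $1D$ charmonium
states~\cite{Rosner}. BESIII has recently observed $\psipp\to\ppb$ and
$\Sigma^-\bar\Sigma^+$, and has reported evidence for a charmless decay of the
charmoniumlike state $\y$~\cite{BESpp,BESSigma}.

The $\ppbpiz$ mode has a further use. Crossing relates it to
$\ppb\to\pi^0\psi$~\cite{Lundborg}, so its partial width sets the expected
production rate of these states at $\panda$.

BESIII measured $\EE\to\ppbpiz$ at nine energies near the
$\psipp$~\cite{BES2014} and at thirteen energies between 4.008 and
4.600~GeV~\cite{BES2017}. Wang and Yuan~\cite{WY} fitted the two sets
together. They found that a power law describes the data, and that adding a
resonance gives two solutions of equal quality:
\begin{equation}
\Gamma_{\EE}\times\BR=
\begin{cases}
(0.28\pm1.40)\times10^{-3}\ \text{ or }\ 0.875\pm0.017\ \text{eV}, & \psipp,\\
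(0.88\pm4.20)\times10^{-5}\ \text{ or }\ 0.820\pm0.016\ \text{eV}, & \y .
\end{cases}
\label{eq:WY}
\end{equation}
The BESIII limits on the peak cross section, 0.22~pb for
$\psipp$~\cite{BES2014} and 0.01~pb for $Y(4260)$~\cite{BES2017}, apply to the
small solution only. The multiple solutions of such fits have been
classified~\cite{Bukin,Zhu,BaiChen}, but the classification does not say which
one is physical. Very recently BESIII measured the isospin partner
$\EE\to p\bar n\pi^-+{\rm c.c.}$, found no evidence for either resonance, and
set limits in that mode~\cite{BES2026}.

In this paper we first remove the assumption of full coherence from the line
shape. We then construct an upper limit that requires no choice of solution,
and apply it to the $\ppbpiz$ data. Finally we show how the charged mode can
select the solution.

At a given energy, the amplitude is a function of the three-body phase space
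and of the helicities. We regard it as a vector $F$, normalized so that
$\|F\|^2$ is the Born cross section. Near a resonance of mass $M$ and width
$\Gamma$,
\begin{equation}
F=c+\frac{r}{x+i},\qquad x=\frac{s-M^2}{M\Gamma},
\end{equation}
where $c$ is the continuum amplitude and $r$ describes the decay. At $s=M^2$
we define
\begin{equation}
\sigma_c=\|c\|^2,\qquad \spsi=\|r\|^2,\qquad
\langle c,r\rangle=\kappa\sqrt{\sigma_c\spsi}\,e^{i\phi}.
\end{equation}
The Cauchy--Schwarz inequality gives $0\le\kappa\le1$. The parameter $\kappa$
is the analogue of the coherence factor used for multibody $D$
decays~\cite{AtwoodSoni}. The fits behind Eq.~(\ref{eq:WY}) set $\kappa=1$,
which requires $r$ to be proportional to $c$ over the whole Dalitz plot and
for all helicities. No symmetry enforces this. The continuum, for example, has
an isovector part~\cite{BES2014} that a strong charmonium decay lacks.

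We take $\kappa$ and $\phi$ to be constant, and give the resonant terms the
same $s^{-4}$ fall as is observed for the continuum $\sigma_{\rm con}(s)$. Then
\begin{gather}
\sigma(s)=\sigma_{\rm con}(s)+
\left(\frac{M^2}{s}\right)^{4}\frac{\alpha+\beta x}{1+x^2},
\label{eq:shape}\\
\alpha=\spsi+R\sin\phi,\qquad \beta=R\cos\phi,\qquad
R=2\kappa\sqrt{\sigma_c\spsi}.
\label{eq:ab}
\end{gather}
The constant Breit--Wigner numerator of Ref.~\cite{WY} differs from this
choice by a term regular at the pole and, to first order in $\Gamma/M$, by a
rotation of $\phi$ through $2\Gamma/M<1.4\degree$.

The line shape measures only $\alpha$ and $\beta$. The condition $\kappa\le1$
reads $(\alpha-\spsi)^2+\beta^2\le4\sigma_c\spsi$, that is,
\begin{equation}
\sigma_-\le\spsi\le\sigma_+,\qquad
\sigma_\pm=2\sigma_c+\alpha\pm\sqrt{4\sigma_c(\sigma_c+\alpha)-\beta^2}.
\label{eq:interval}
\end{equation}
Every value in this interval occurs: Eq.~(\ref{eq:ab}) fixes the component of
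$r$ along $c$, and an orthogonal component supplies the rest of the norm. The
two familiar solutions are thus the end points of a continuous family.

In particular, $\spsi=4\kappa^2\sigma_c$ with $\phi=270\degree$ gives exactly
the same cross section as $\spsi=0$, for every $\kappa$. A limit taken from the
small solution is therefore a limit on $\sigma_-$, not on $\spsi$. Moreover, a
limit with 90\% coverage at every $(\kappa,\phi)$ must reach $4\sigma_c$ in at
least 90\% of experiments without a signal, whatever the luminosity. To go
below the large solution with this line shape, one has to average over a
nuisance parameter or restrict its range.

We average over $\phi$ alone, uniformly and in the spirit of
Ref.~\cite{CousinsHighland}, and leave $\kappa$ and $\spsi$ arbitrary. Let the
fitted values be $(\hat\alpha,\hat\beta)=(\alpha,\beta)+\bm n$. As usual in a
$\chi^2$ fit, the error $\bm n$ is taken to be a centered Gaussian vector with
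fixed covariance. Let $0<\theta\le\pi/4$, and suppose that the major axis of
the error ellipse lies within an angle $\theta$ of the $\beta$ axis. Our main
result is that, for every $\spsi$ and every $\kappa$,
\begin{equation}
{\rm Prob}\left(\spsi>\hat\alpha+|\hat\beta|\cot\theta\right)\le
\frac{\theta}{\pi},
\label{eq:main}
\end{equation}
where the probability is taken over $\bm n$ and $\phi$. With
$\theta=18\degree$, the quantity $\hat\alpha+3.078|\hat\beta|$ is an upper
limit at 90\% phase-averaged confidence level (C.L.).

To prove Eq.~(\ref{eq:main}), put
$$
\bm z=(\hat\alpha-\spsi,\ \hat\beta)=R(\sin\phi,\cos\phi)+\bm n .
$$
The limit fails when $\bm z$ lies in the wedge
$K=\{z_1<-|z_2|\cot\theta\}$, whose opening angle is $2\theta$. Since $\bm z$
and $-\bm z$ have the same distribution, it suffices to show that the double
wedge $K\cup(-K)$ has probability at most $2\theta/\pi$.

Write $\bm n$ as the sum of an isotropic Gaussian vector and an independent
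Gaussian vector $\bm m$ along the major axis. The distribution of
$\bm z-\bm m$ is rotationally invariant. For given $\bm m$ and
$\rho=|\bm z-\bm m|$, the point $\bm z$ is therefore uniform on the circle of
radius $\rho$ about $\bm m$. We show that the arcs of this circle inside the
double wedge subtend a total angle of at most $4\theta$.

If $|\bm m|<\rho$, the two lines bounding the double wedge are chords that
cross inside the circle. By the intersecting-chords angle theorem, the two
arcs add up to twice the opening angle, which is $4\theta$.

If $|\bm m|\ge\rho$, we may take $\bm m=|\bm m|(\sin\tau,\cos\tau)$ with
$|\tau|\le\theta$, reversing $\bm z$ if necessary. Define
$\ell_\pm(\bm z)=z_2\cos\theta\pm z_1\sin\theta$. The double wedge is the set
$\ell_+\ell_-<0$, so it is contained in the union of the half-planes
$\ell_+<0$ and $\ell_-<0$. The center of the circle has
$\ell_\pm(\bm m)=|\bm m|\cos(\theta\mp\tau)\ge0$. Each half-plane thus either
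misses the circle or cuts off an arc of half-angle $\gamma_\pm$, with
$$
\cos\gamma_\pm=\frac{|\bm m|}{\rho}\cos(\theta\mp\tau)\ge\cos(\theta\mp\tau).
$$
Hence $\gamma_\pm\le\theta\mp\tau$, and the total angle is at most
$2(\theta-\tau)+2(\theta+\tau)=4\theta$. This completes the proof.

For isotropic errors $\bm m=0$, and Eq.~(\ref{eq:main}) is an equality. The
coefficient $\cot\theta$ therefore cannot be lowered in general. There is also
a version without any condition on the ellipse. For $t\ge0$,
\begin{equation}
{\rm Prob}\left(\spsi>\hat\alpha+t+|\hat\beta|\cot\theta\right)\le
\frac{\theta}{\pi}+{\rm Prob}(n_1<-t).
\label{eq:general}
\end{equation}
Indeed, when $n_1\ge-t$, failure requires $(R\sin\phi,R\cos\phi+n_2)\in K$.
This point is uniform on a circle centered on the $z_2$ axis, which meets $K$
and $-K$ equally. The argument above then applies with $\tau=0$.

One may also restrict the phase instead of averaging over it. Let
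$\delta\in[0,\pi]$ be the angular distance of $\phi$ from $270\degree$.
Equation~(\ref{eq:ab}) gives
$\alpha+|\beta|\cot\theta-\spsi=R\sin(\delta-\theta)/\sin\theta$, which is
non-negative for $\delta\ge\theta$. The true $\beta$ has a definite sign, so
\begin{equation}
\spsi<\max_\pm\left[\hat\alpha\pm\hat\beta\cot\theta+
1.282\sqrt{{\rm Var}(\hat\alpha\pm\hat\beta\cot\theta)}\right]
\label{eq:fixed}
\end{equation}
is an ordinary 90\% C.L. limit for every $\kappa$ and every fixed $\phi$ with
$\delta\ge\theta$.

We now turn to the data, listed in Table~\ref{t_data}. The error $\Delta\sigma$
combines the statistical and uncorrelated systematic errors, with asymmetric
errors averaged. For Ref.~\cite{BES2017}, we obtain the uncorrelated part by
subtracting in quadrature the common 3.6\% due to luminosity, tracking,
particle identification and photon detection. We treat this and the 6.2\% error
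of Ref.~\cite{BES2014} as independent, so the relative normalization of the
two sets is uncertain by 7.2\%.

\begin{table}[htbp]
\caption{\label{t_data}Born cross sections~\cite{BES2014,BES2017} and the
quantities entering the fit. The horizontal line separates the two data sets.}
\begin{tabular}{c c c r r r | r r | r r}
\hline\hline
 & & & & & & \multicolumn{2}{c|}{$\psipp$} & \multicolumn{2}{c}{$\y$}\\
$\sqrt s$ (GeV) & $\sigma$ (pb) & $\Delta\sigma$ (pb) & $w$ & $y$ & $u$ &
$f$ & $g$ & $f$ & $g$\\
\hline
3.650 & 10.09 & 0.86 & 148 & $-0.030$ & $-0.092$ & 0.012 & $-0.110$ & 0.002 & $-0.047$\\
3.746 & 9.60 & 2.29 & 14 & 0.136 & $-0.066$ & 0.195 & $-0.396$ & 0.003 & $-0.055$\\
3.753 & 7.28 & 1.39 & 36 & $-0.126$ & $-0.064$ & 0.303 & $-0.459$ & 0.003 & $-0.056$\\
3.757 & 10.44 & 1.78 & 22 & 0.265 & $-0.063$ & 0.400 & $-0.490$ & 0.003 & $-0.057$\\
3.765 & 8.73 & 1.36 & 36 & 0.076 & $-0.061$ & 0.710 & $-0.454$ & 0.003 & $-0.058$\\
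3.773 & 7.71 & 0.158 & 2547 & $-0.034$ & $-0.058$ & 0.997 & $-0.051$ & 0.003 & $-0.059$\\
3.780 & 7.92 & 2.49 & 10 & 0.007 & $-0.057$ & 0.823 & 0.382 & 0.004 & $-0.059$\\
3.791 & 9.03 & 1.36 & 32 & 0.176 & $-0.054$ & 0.381 & 0.486 & 0.004 & $-0.061$\\
3.804 & 8.44 & 1.49 & 25 & 0.129 & $-0.050$ & 0.167 & 0.373 & 0.004 & $-0.063$\\
\hline
4.008 & 5.09 & 0.248 & 395 & 0.034 & 0.002 & 0.003 & 0.056 & 0.014 & $-0.118$\\
4.085 & 4.47 & 0.493 & 73 & 0.058 & 0.021 & 0.002 & 0.042 & 0.033 & $-0.179$\\
4.189 & 3.64 & 0.449 & 59 & 0.053 & 0.046 & 0.001 & 0.031 & 0.358 & $-0.479$\\
4.208 & 3.52 & 0.417 & 64 & 0.056 & 0.051 & 0.001 & 0.030 & 0.746 & $-0.435$\\
4.217 & 3.24 & 0.395 & 69 & $-0.011$ & 0.053 & 0.001 & 0.029 & 0.952 & $-0.213$\\
4.226 & 3.15 & 0.115 & 790 & $-0.022$ & 0.055 & 0.001 & 0.028 & 0.982 & 0.134\\
4.242 & 3.30 & 0.380 & 68 & 0.056 & 0.059 & 0.001 & 0.027 & 0.623 & 0.485\\
4.258 & 3.08 & 0.137 & 491 & 0.016 & 0.063 & 0.001 & 0.026 & 0.331 & 0.471\\
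4.308 & 2.32 & 0.343 & 65 & $-0.160$ & 0.074 & 0.001 & 0.024 & 0.077 & 0.267\\
4.358 & 2.48 & 0.141 & 321 & $-0.015$ & 0.086 & 0.000 & 0.022 & 0.032 & 0.176\\
4.387 & 1.92 & 0.270 & 78 & $-0.196$ & 0.092 & 0.000 & 0.020 & 0.022 & 0.146\\
4.416 & 2.16 & 0.122 & 343 & $-0.047$ & 0.099 & 0.000 & 0.020 & 0.016 & 0.124\\
4.600 & 1.63 & 0.097 & 286 & $-0.003$ & 0.140 & 0.000 & 0.015 & 0.004 & 0.063\\
\hline\hline
\end{tabular}
\end{table}

Equation~(\ref{eq:shape}) is linear in $\alpha$ and $\beta$, so the fit can be
done by hand. We take $\sigma_{\rm ref}(s)=5~{\rm pb}\,(4~{\rm GeV}/\sqrt s)^8$
and define
$$
y=\frac{\sigma}{\sigma_{\rm ref}}-1,\quad
w=\Big(\frac{\sigma_{\rm ref}}{\Delta\sigma}\Big)^2,\quad
u=\ln\frac{\sqrt s}{4~\rm GeV},\quad
f=\frac1{1+x^2},\quad g=\frac{x}{1+x^2}.
$$
As in Ref.~\cite{WY}, one resonance is included at a time. We fix
$(M,\Gamma)=(3773.7,27.2)$~MeV or $(4222.6,50)$~MeV. The model is
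$$
y=a_k+bu+\frac{\alpha f+\beta g}{\sigma_{\rm ref}(M^2)},
$$
where $k=1,2$ labels the data set, and $(a_1-a_2)^2/0.072^2$ is added to the
$\chi^2$. The term $bu$ describes a continuum $s^{-\lambda}$ with
$\lambda=4-b/2$, to first order in $\lambda-4$.

Minimizing over $a_1$ and $a_2$ leaves $\chi^2=[ee]$, where
$e=y-bu-(\alpha f+\beta g)/\sigma_{\rm ref}(M^2)$ and
$$
[pq]=\sum_{k}\sum_{i\in k}w_i(p_i-\bar p_k)(q_i-\bar q_k)
+W(\bar p_1-\bar p_2)(\bar q_1-\bar q_2).
$$
Bars denote weighted means within a set, and
$W=(1/2870+1/3102+0.072^2)^{-1}=170.8$. Table~\ref{t_data} gives
$[uu]=6.903$, $[uy]=-1.796$ and $[yy]=12.11$. The continuum alone then has
$\lambda=4.13\pm0.19$ and $\chi^2=11.6$ for 20 degrees of freedom.

The remaining sums and the solutions of the normal equations are given in
Table~\ref{t_fit}. Neither resonance is significant. The major axes are tilted
from the $\beta$ axis by less than $0.1\degree$ for $\psipp$ and by
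$4.6\degree$ for $\y$, so Eq.~(\ref{eq:main}) applies with $\theta=18\degree$.

\begin{table}[htbp]
\caption{\label{t_fit}Weighted sums and fit results. Cross sections are in pb,
and NDF is the number of degrees of freedom.}
\begin{tabular}{c|ccccccc}
\hline\hline
 & $[ff]$ & $[fg]$ & $[gg]$ & $[uf]$ & $[ug]$ & $[fy]$ & $[gy]$\\
\hline
$\psipp$ & 330.4 & $-2.74$ & 35.41 & $-15.01$ & 1.318 & $-13.58$ & 2.714\\
$\y$ & 547.7 & 28.19 & 156.2 & $-3.054$ & 10.91 & 1.764 & $-5.743$\\
\hline\hline
\end{tabular}

\medskip
\begin{tabular}{c|cccccc}
\hline\hline
 & $\sigma_{\rm ref}(M^2)$ & $\sigma_c$ & $\hat\alpha\pm\Delta\alpha$ &
$\hat\beta\pm\Delta\beta$ & correlation & $\chi^2$/NDF\\
\hline
$\psipp$ & 7.967 & 8.22 & $-0.468\pm0.462$ & $0.694\pm1.344$ & $0.00$ & 10.3/18\\
$\y$ & 3.242 & 3.22 & $0.010\pm0.140$ & $-0.070\pm0.277$ & $-0.12$ & 11.6/18\\
\hline\hline
\end{tabular}
\end{table}

To convert to partial widths we use
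$\Gamma_{\EE}\times\BR=M^2\Gamma\spsi/(12\pi|1-\Pi|^2)$, with vacuum
polarization factors $|1-\Pi|^{-2}=1.060$ and $1.056$~\cite{WY}. One pb then
corresponds to 0.0280~eV for $\psipp$ and 0.0641~eV for $\y$. At the best
fits, Eq.~(\ref{eq:interval}) gives the intervals $[6\times10^{-4},0.89]$~eV
and $[2.5\times10^{-5},0.83]$~eV. Their end points agree with
Eq.~(\ref{eq:WY}), which checks the fit.

Equation~(\ref{eq:main}) gives $\spsi<1.67$~pb and $0.23$~pb. Both values
profit from estimates that happen to be small. Following the idea of
power-constrained limits~\cite{PCL}, we do not let $\hat\alpha$ or
$|\hat\beta|$ fall below its median in the absence of a signal, and quote
\begin{equation}
\spsi<\max(\hat\alpha,0)+3.078\,\max(|\hat\beta|,\,0.6745\,\Delta\beta).
\label{eq:quoted}
\end{equation}
Raising a limit can only increase its coverage. The results are shown in
Table~\ref{t_lim}, together with those of Eq.~(\ref{eq:fixed}).

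The large solutions of Eq.~(\ref{eq:WY}) correspond to $\spsi=31.3$ and
$12.8$~pb. With the same floors and $t=5\Delta\alpha$,
Eq.~(\ref{eq:general}) reaches these values at $\theta=0.031$ and $0.015$.
They are thus excluded at 99\% and 99.5\% phase-averaged C.L.

\begin{table}[htbp]
\caption{\label{t_lim}Upper limits at 90\% C.L. for arbitrary coherence. Like
the values in Eq.~(\ref{eq:WY}), they scale with the overall normalization of
the data (about 6.5\%) and refer to fixed $M$ and $\Gamma$.}
\begin{tabular}{c|c|c|c|c}
\hline\hline
 & & Phase averaged, & Any fixed $\phi$ outside & Large solution\\
 & & Eq.~(\ref{eq:quoted}) & $(270\pm18)\degree$, Eq.~(\ref{eq:fixed}) &
of Ref.~\cite{WY}\\
\hline
$\psipp$ & $\spsi$ (pb) & $<2.8$ & $<7.0$ & 31.3\\
 & $\Gamma_{\EE}\times\BR$ (eV) & $<0.078$ & $<0.20$ & 0.875\\
\hline
$\y$ & $\spsi$ (pb) & $<0.59$ & $<1.4$ & 12.8\\
 & $\Gamma_{\EE}\times\BR$ (eV) & $<0.038$ & $<0.087$ & 0.820\\
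\hline\hline
\end{tabular}
\end{table}

It has been argued that the strong and electromagnetic amplitudes of
charmonium are orthogonal~\cite{WYM}, which would favor $\phi=90\degree$ or
$270\degree$ over a uniform phase. As a check, fix $\phi$ at either value and
average uniformly over $\kappa\in[0,1]$ instead. For given $\bm n$,
$\hat\alpha$ is then uniform on an interval of length $2\sqrt{\sigma_c\spsi}$.
The event $|\hat\alpha|<0.1\sqrt{\sigma_c\spsi}$ has probability at most 10\%,
so $\spsi<100\,\hat\alpha^2/\sigma_c$ is a 90\% C.L. limit for known
$\sigma_c$. With the fitted $\sigma_c$ and a floor of $0.6745\,\Delta\alpha$
on $|\hat\alpha|$, this gives 2.7 and 0.28~pb. Neither exceeds the
phase-averaged limit.

With $\Gamma_{\EE}=0.262$~keV~\cite{PDG}, the phase-averaged limit becomes
$$
\BR(\psipp\to\ppbpiz)<3.0\times10^{-4},
$$
compared with $3.3\times10^{-3}$ for the large solution. This is about twice
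the largest value allowed by $2S$--$1D$ mixing, $(15.3\pm1.5)\times10^{-5}$
for a mixing angle of $12\degree$~\cite{WY}.

In the constant amplitude model~\cite{Lundborg}, the $\panda$ cross sections
are proportional to the partial widths. Rescaling the values of
Ref.~\cite{WY}, we find $\sigma(\ppb\to\pi^0\psipp)<11$~nb at
$\sqrt s=5.26$~GeV, in place of 118~nb. At 5.5~GeV we find
$\Gamma_{\EE}\,\sigma(\ppb\to\pi^0\y)<1.4$~nb\,keV, in place of 29.4~nb\,keV.

A decision without any averaging needs information from outside this line
shape, and isospin can provide it. As in pion photoproduction~\cite{CGLN},
there is one isoscalar amplitude $S$ and there are two isovector amplitudes
$V$ and $V'$:
$$
F_{\ppbpiz}=V+S,\qquad F_{n\bar n\pi^0}=V-S,\qquad
F_{p\bar n\pi^-},\,F_{n\bar p\pi^+}=\sqrt2\,(S\pm V').
$$
The sum of the two charged cross sections therefore obeys
\begin{equation}
\sch=4\|S\|^2+4\|V'\|^2\ge4\|S\|^2 .
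\label{eq:iso}
\end{equation}
Decay through a virtual photon is part of the vacuum polarization. In the
isospin limit, an isoscalar resonance thus enters the Born amplitudes only
through $S$. At the peak, $S$ differs from its continuum value by $-ir$, and
the triangle inequality gives, for every $\kappa$ and $\phi$,
\begin{equation}
2\sqrt{\spsi}\le\sqrt{\sch(M^2)}+\sqrt{\sigma_{\rm ch,con}(M^2)}.
\label{eq:triangle}
\end{equation}
If the charged cross section has no structure, this is simply $\spsi\le\sch$.

For a fully coherent fit one can say more, for any number $n$ of resonances.
Write
$$
F_{\ppbpiz}=h(s)\,c(s),\qquad
h(s)=1+\sum_{k=1}^n\frac{d_k}{s-s_k}=\prod_{k=1}^n\frac{s-q_k}{s-s_k},
\qquad {\rm Im}\,s_k<0 .
$$
The $2^n$ solutions are related by complex conjugation of the zeros
$q_k$~\cite{BaiChen}. The function $v=\langle c,V\rangle/\|c\|^2$ contains no
charmonium pole. Take an interval of real $s$ outside which $|h-1|\le1/2$. For
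a large solution with a flat line shape, $\sqrt s=M\pm2\Gamma$ suffices.
Assume that $v$ is continuous and that its phase changes by at most
$120\degree$ across the interval. If
\begin{equation}
\sch(s)<4\,\sigma_{\ppbpiz}(s)
\label{eq:criterion}
\end{equation}
throughout the interval, then the physical solution is the one with the
smallest $|d_k|$ for every $k$.

To see this, project $S=hc-V$ on $c$. Equations~(\ref{eq:iso}) and
(\ref{eq:criterion}) give
$$
|h-v|\,\|c\|\le\|S\|\le\tfrac12\sqrt{\sch}<|h|\,\|c\| .
$$
Thus $|1-v/h|<1$. Neither $h$ nor $v$ vanishes, and their phases stay within
$90\degree$ of each other. The phase of $h$ then changes by less than
$180\degree+120\degree$ across the interval, and by at most $30\degree$ on
each side of it. Its total change along the real axis is less than
$360\degree$. Since $h$ has no poles in the upper half-plane and tends to 1 at
infinity, the argument principle shows that it has no zeros there. This fixes
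the solution. Finally,
$$
|d_k|=\frac{\prod_j|s_k-q_j|}{\prod_{j\ne k}|s_k-s_j|},
$$
and moving any $q_j$ to its mirror image in the upper half-plane increases
its distance from every pole. This proves the claim.

The condition $\sigma_{n\bar n\pi^0}<\sigma_{\ppbpiz}$ can replace
Eq.~(\ref{eq:criterion}), because it gives $|1-2v/h|<1$. In this form the
argument also applies to the pair $\ppb$, $n\bar n$.

For a structureless charged cross section, the large solutions of
Eq.~(\ref{eq:WY}) require $\sch\ge31$~pb at the $\psipp$ and
$\sch\ge12.8$~pb at the $\y$. The numerical tables of Ref.~\cite{BES2026} were
not available to us. We have therefore neither carried out this test nor
compared our limits with those set in the charged mode, and we do not claim
an exclusion of the large solutions that holds at every phase.

In summary, the two solutions found for each of $\psipp$ and $\y\to\ppbpiz$
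are the ends of an interval of equally good fits. We have derived an upper
limit that is valid for any coherence with the continuum once the relative
phase is averaged. It lowers the largest allowed $\Gamma_{\EE}\times\BR$ from
0.875 to 0.078~eV for $\psipp$ and from 0.820 to 0.038~eV for $\y$, and lowers
the largest expected $\panda$ rates by the same factors. The same limit can be
used for other final states in which a resonance interferes with a smooth
continuum. Equations~(\ref{eq:triangle}) and (\ref{eq:criterion}) provide a
test of the large solutions that is independent of the phase and uses cross
sections BESIII has already measured.

\end{document}
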